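\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\FF}{\mathrm{FF}}
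\newcommand{\Smg}{\mathrm{Sm}^{\mathrm{gc}}}
\newcommand{\RG}{\mathrm{R}\Gamma^\dagger_{\mathrm{dR}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\RigDA}{RigDA}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title{The de Rham-Fargues-Fontaine cohomology via tubes and toric towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Bras and Vezzani which attaches to a rigid analytic motive over a perfectoid space $P$ a solid quasi-coherent sheaf on the Fargues-Fontaine curve $\mcX(P)$, interpolating overconvergent de Rham cohomology over the untilts of $P$. The proof rests on a lemma on tubular neighborhoods, and on the fact that small translations of a torus lift to \'etale spaces over it. It needs no overconvergent, perfectoid or formal motives and no pro-\'etale descent. It includes a direct proof of the motivic tilting equivalence over any perfectoid base, valid also for effective motives.
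\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the construction, due to Le Bras and Vezzani \cite{lbv}, of the de Rham-Fargues-Fontaine cohomology. For a perfectoid space $P$ of characteristic $p$ with relative curve $\mcX(P)$, this theory is a composite
$$
\RigDA(P)\xrightarrow{\ \mcD\ }\RigDA(\mcX(P))\xrightarrow{\ \dR\ }\QCoh(\mcX(P))^{\op}
$$
from rigid analytic motives with rational coefficients to solid quasi-coherent sheaves. We obtain both arrows from one observation. Any affinoid $T$ over a base $S$ is a limit of smooth affinoids $X_i$. If a presheaf $F$ satisfies a weak Poincar\'e lemma, then $\varinjlim F(X_i)$ depends only on $T$, and does so functorially (Proposition~\ref{prop:tube}). The reason is that small neighborhoods of the graph of a map from $T$ to a smooth space are polydiscs over the $X_i$.

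First, let $F$ be the de Rham complex and $T$ be Huber's compactification of a smooth affinoid. This gives overconvergent de Rham cohomology as a functor on ordinary smooth affinoids, with no choice of dagger structure, and hence the arrow $\dR$.

Second, let $F$ be a motive and $T$ be an affinoid piece of $\mcX(V^{\Perf})$, where $V$ is smooth over $P$. Then $T$ is the limit of a tower of smooth spaces $X_h$ over $\mcX(P)$, obtained by extracting $p^h$-th roots of toric coordinates. For large $h$, the Galois group $\mu_p^d$ of $X_h\to X_{h-1}$ acts through a polydisc, hence trivially up to homotopy. The motives of the $X_h$ are therefore eventually constant, and their common value defines $\mcD$. Over an untilt, dividing by such a polydisc reduces the motivic tilting equivalence to the congruence $\mcO^{\flat+}/\varpi\cong\mcO^+/\varpi^\sharp$.

In this way we recover the main theorem of \cite{lbv}.

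\begin{thm*}
For every admissible perfectoid space $P$ of characteristic $p$ there is a colimit-preserving functor
$$\dR^{\FF}_P\colon\RigDA(P)\to\QCoh(\mcX(P))^{\op}$$
such that the following hold.
\begin{enumerate}
\item The resulting cohomology of smooth spaces over $P$ has \'etale descent and is $\B^1$-invariant. On constructible motives, $\dR_P^{\FF}$ is symmetric monoidal (the K\"unneth formula) and commutes with base change in $P$.
\item Every untilt $i\colon P^\sharp\to\mcX(P)$ gives an equivalence $\RigDA(P)\cong\RigDA(P^\sharp)$, $M\mapsto M^\sharp$, and $i^*\dR^{\FF}_P(M)\cong\dR_{P^\sharp}(M^\sharp)$ naturally in $M$.
\item If $M$ is dualizable, then $\dR^{\FF}_P(M)$ is a perfect complex and its cohomology sheaves are vector bundles. This applies to the motive of a smooth proper space over $P$, and to every compact motive if $P$ is a perfectoid field.
\end{enumerate}
\end{thm*}

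In \cite{lbv}, the functor $\dR$ comes from an equivalence between overconvergent and ordinary motives, proved by approximating cubes of maps compatibly with their faces. The functor $\mcD$ comes from Frobenius-equivariant motives. The equivalence in (2) uses pro-\'etale descent, perfectoid motives, the description of rigid motives as modules in formal motives from \cite{agv}, and results of \cite{vezz}. None of this is needed here. Two parts of our argument do follow \cite{lbv}, and we prove them in full: the d\'evissage in Lemma~\ref{lem:solid}, and the proof of local freeness in Theorem~\ref{thm:fin}. As in \cite{lbv}, we quote general continuity and duality theorems for motives, but here they serve only for (3).

Several ideas have earlier sources. Comparing two embeddings inside their product is the method of Hartshorne \cite{hart} and Berthelot \cite{bert}. Replacing a perfectoid tower by one of its high levels is the idea behind Vezzani's tilting equivalence over a field \cite{vezz}, where further conditions are put on the tower. Scholze's work on Berkovich motives \cite{berk} divides $\G_m$ by a disc, and proves tilting invariance by comparing the ordinary and perfectoid discs, much as in Steps 1 and 4 of Theorem~\ref{thm:tilt}. That overconvergent cohomology is an invariant of Huber's compactification is shown with de Rham stacks in \cite{ablrs}. That paper also studies de Rham stacks of relative curves, from which Aoki \cite{aoki} obtains a realization of Berkovich motives; the comparison with \cite{lbv} is stated as an expectation in \cite[Remark 6.1.9]{ablrs}. For constructions over a field by means of period sheaves, see \cite{lb,bosco}.

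Section~\ref{sec:mot} fixes our model for motives and proves the result on tubes. Section~\ref{sec:dR} constructs $\dR$. Section~\ref{sec:D} constructs $\mcD$ and proves the tilting equivalence. The theorem is assembled in Section~\ref{sec:fin}.

\section{Motives and limits of smooth affinoids}\label{sec:mot}

We first describe motives by finite conditions on smooth affinoids, and then explain how to evaluate them on other affinoids.

\subsection{Conventions and quoted results}
An \emph{affinoid} is a space $\Spa(A,A^+)$ with $A$ a complete sousperfectoid Tate ring over $\Z_p$, and all our adic spaces are locally of this form. Such rings are uniform. They remain sousperfectoid under rational localization, finite \'etale extension, and passage to $A\langle t\rangle$ or $A\langle t^{1/p^\infty}\rangle$ \cite[Section 6.3]{sw}. We write $\B^d_S$ for the closed unit polydisc and $\T^d_S$ for the torus $\{|t_k|=1\}$. Adjoining all $p$-power roots of the coordinates gives $\widehat\B^d_S$ and $\widehat\T^d_S$. A perfectoid space is \emph{admissible} if it is quasi-separated and locally of finite Krull dimension.

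In this section $S=\Spa(A,A^+)$ is an affinoid with pseudo-uniformizer $\pi$.

\begin{dfn}
A map of affinoids is \emph{good \'etale} if it is a composite of rational open immersions and finite \'etale maps. We let $\Smg/S$ be the category of affinoids over $S$ which admit a good \'etale map to some $\B^d_S$. One may use $\T_S^d$ instead, as each of the two embeds in the other as a rational subset.
\end{dfn}

The category $\Smg/S$ has finite products, and every smooth space over $S$ is covered by its objects. The diagonal of a good \'etale map is open and closed, so a section of such a map is an isomorphism onto a rational subset.

\begin{dfn}
A presheaf $F$ on $\Smg/S$, with values in an idempotent complete stable $\Q$-linear infinity-category, \emph{has descent} if:
\begin{enumerate}
\item[(D1)] $F(\emptyset)=0$, and $F$ satisfies Mayer-Vietoris for the covers $X=\{|f|\le1\}\cup\{|f|\ge1\}$ with $f\in\mcO(X)$;
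\item[(D2)] for each finite \'etale Galois cover $X'\to X$ with group $\Gamma$, pullback identifies $F(X)$ with the summand of $F(X')$ cut out by $|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$.
\end{enumerate}
\end{dfn}

These covers are stable under pullback and generate the \'etale topology \cite[Propositions 2.4.20 and 8.2.20]{kl}. So if the target has limits, presheaves with descent are the same as \'etale sheaves on smooth spaces over $S$. As in \cite{lbv}, descent means \v Cech descent.

Let $\Psh(S)$ be the category of presheaves on $\Smg/S$ with values in the derived category $D(\Q)$. Then $\RigDA^{\eff}(S)$ is its full subcategory of $\B^1$-invariant presheaves with descent. We write $L$ for the localization functor, $\Q[E]$ for the linearization of a presheaf of sets, and $\Q_S(X)=L\Q[X]$. The category $\RigDA(S)$ is obtained by inverting the Tate object $\Q_S(\T^1_S)/\Q_S(S)$ for the tensor product.

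The conditions defining $\RigDA^{\eff}(S)$ say that a presheaf is right orthogonal to a set of compact objects, and this set is stable under tensoring with each $\Q[X]$. Hence colimits in $\RigDA^{\eff}(S)$ are computed objectwise, the $\Q_S(X)$ are compact generators, and the compact motives have the following universal property.

\begin{enumerate}
\item[(U)] Let $\mcE$ be an idempotent complete stable $\Q$-linear tensor category, and let $F\colon(\Smg/S)^{\op}\to\mcE$ be symmetric monoidal. Suppose that $F$ has descent, is $\B^1$-invariant, and that $F(\T^1_S)/F(S)$ is invertible. Then $F$ extends uniquely to an exact $\Q$-linear symmetric monoidal functor $\RigDA(S)^\omega\to\mcE^{\op}$.
\end{enumerate}

A motive over an adic space is \emph{constructible} if it is compact on the members of some affinoid open cover. Examples are the twists of motives of smooth qcqs morphisms, and all dualizable motives, since the unit is compact over an affinoid. We quote three general results.

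\begin{thm}\label{thm:quoted}\
\begin{enumerate}
\item The functors $\RigDA^{\eff}(-)$ and $\RigDA(-)$ are \'etale sheaves of presentable symmetric monoidal categories \cite[Theorem 2.3.4]{agv}.
\item If $(S_i)$ is a cofiltered system of affinoids and $\mcO^+(S)$ is the completion of $\varinjlim\mcO^+(S_i)$, then $\RigDA(S)^\omega\cong\varinjlim\RigDA(S_i)^\omega$ \cite[Theorem 2.5.1]{agv}.
\item The motive of a smooth proper morphism is dualizable \cite[Corollary 4.1.8]{agv}. So is every compact motive over a complete non-archimedean field, by \cite[Proposition 2.31]{ayoub} and \cite{riou}.
\end{enumerate}
\end{thm}

\subsection{Presentations}

\begin{dfn}\label{dfn:pres}
A \emph{presentation} of an affinoid $T$ over $S$ is a directed inverse system $(X_i)$ in $\Smg/S$, with compatible maps $T\to X_i$, such that
$$\varinjlim\mcO^+(X_i)/\pi^n\cong\mcO^+(T)/\pi^n\quad\text{for all }n.$$
Equivalently, $T(C,C^+)=\varprojlim X_i(C,C^+)$ for all complete uniform Huber pairs $(C,C^+)$ over $(A,A^+)$.
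\end{dfn}

The second description shows that presentations are compatible with products, with base change, and with pullback along a good \'etale map to some $X_i$.

\begin{exm}\label{ex:pres}
Suppose that $\varinjlim\mcO(X_i)$ has dense image in $\mcO(T)$, and that the system contains every rational neighborhood of the image of $T$ in any $X_i$. Then it is a presentation. Indeed, an inequality $|f|\le|\pi^n|$ which holds on $T$ holds on such a neighborhood.

In particular, every $T$ has a presentation. For each finite set $E\subset\mcO(T)$, take the rational subsets of polydiscs in $\mathbb{A}^E_S$ which contain the image of the tautological map $T\to\mathbb{A}^E_S$. In this \emph{canonical presentation}, every function on $T$ comes from a finite level.
\end{exm}

We use the usual limit theorem for \'etale sites in the following form. See \cite[Proposition 2.4.4]{huber} and, in this generality, \cite[Proposition 11.23 and Lemma 15.6]{diam}; rational subsets descend by approximating their equations.

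\begin{enumerate}
\item[(L)] Let $(X_i)$ be a presentation of $T$. Rational subsets, finite \'etale covers and Galois covers of $T$ come from some $X_i$, and hence so do good \'etale spaces over $T$. If $Y,Z$ are good \'etale over $X_i$, then
$$\Hom_T(Y_T,Z_T)=\varinjlim_{j\ge i}\Hom_{X_j}(Y_{X_j},Z_{X_j}).$$
\end{enumerate}

\subsection{Tubes}
Let $F$ be a presheaf on $\Smg/S$ with values in $D(\Q)$ or in $\QCoh(S)$. In both categories, cohomology detects equivalences and commutes with filtered colimits.

\begin{dfn}
We call $F$ \emph{weakly invariant} if, for every $X$, the endomorphisms $t\mapsto\pi t$ and $t\mapsto0$ of $\B^1_X$ induce the same map on $H^*F(\B^1_X)$. For an affinoid $T$ over $S$, let $\mcI_T$ be the category of $S$-maps $T\to Y$ with $Y\in\Smg/S$. The left Kan extension of $F$ is
$$\widetilde F(T)=\colim_{Y\in\mcI_T^{\op}}F(Y).$$
\end{dfn}

A $\B^1$-invariant presheaf is weakly invariant. As $\mcI_T$ has finite products, the colimit is sifted. In particular, $\widetilde F$ is a presheaf of commutative algebras if $F$ is one.

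\begin{prop}\label{prop:tube}
If $F$ is weakly invariant and $(X_i)$ is a presentation of $T$, then the natural map $a\colon\varinjlim F(X_i)\to\widetilde F(T)$ is an equivalence.
\end{prop}

\begin{proof}
Put $\Lambda=\varinjlim F(X_i)$. For $Y\in\mcI_T$, let $N(Y)$ be the directed system of all rational neighborhoods of the image of $T$ in the spaces $X_i\times_SY$, and put
$$F'(Y)=\varinjlim_{U\in N(Y)}F(U).$$
This is a presheaf on $\mcI_T$. The two projections give natural maps $\Lambda\to F'(Y)\leftarrow F(Y)$.

\emph{Step 1: $N(Y)$ has a cofinal system of polydiscs.} Choose a good \'etale map $Y\to\B^d_S$, and let $z\in\mcO^+(T)^d$ be the induced point. For each triple $\alpha=(i,n,c)$ with $c\in\mcO^+(X_i)^d$ congruent to $z$ modulo $\pi^n$, consider the tube
$$U_\alpha=\{|t_k-c_k|\le|\pi^n|\text{ for all }k\}\subset\B^d_{X_i}.$$
It is isomorphic to $\B^d_{X_i}$, with coordinates $w=(t-c)/\pi^n$. Write $\alpha'\ge\alpha$ if $i'\ge i$, $n'\ge n$ and $c'\equiv c$ modulo $\pi^n$ on $X_{i'}$. By Definition~\ref{dfn:pres}, the triples form a directed set in which $i$ and $n$ become arbitrarily large. A point of $\varprojlim U_\alpha$ is a point $x$ of $T$ together with a tuple congruent to $z(x)$ modulo every $\pi^n$. So the tubes form another presentation of $T$.

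The good \'etale map $U_\alpha\times_{\B^d_S}Y\to U_\alpha$ has a section over $T$. By (L), it extends to compatible sections over $U_\alpha$ for large $\alpha$. These identify $U_\alpha$ with a member of $N(Y)$. By (L) again, every member of $N(Y)$ contains the image of some $U_\alpha$. Thus $F'(Y)=\varinjlim F(U_\alpha)$.

\emph{Step 2: $\Lambda\to F'(Y)$ is an equivalence.} The map $H^*F(X_i)\to H^*F(U_\alpha)$ is injective, because $U_\alpha\to X_i$ has a section. If $\alpha'\ge\alpha$ and $n'>n$, then the transition map $U_{\alpha'}\to U_\alpha$ is
$$w=\pi^{-n}(c'-c)+\pi^{n'-n}w',$$
so it factors through the endomorphism $w'\mapsto\pi w'$ of $U_{\alpha'}$. By weak invariance, applied to one coordinate at a time, it sends $H^*F(U_\alpha)$ into $H^*F(X_{i'})$. The claim follows on passing to the colimit.

\emph{Step 3: conclusion.} Every member of $N(Y)$ is an object of $\mcI_T$. Hence the canonical maps $F(Y)\to\widetilde F(T)$ factor naturally through $F'(Y)$, and the map
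$$b\colon\widetilde F(T)=\colim_{\mcI_T^{\op}}F\to\colim_{\mcI_T^{\op}}F'$$
has a left inverse. It now suffices to show that $ba$ is an equivalence, as then $b$ has inverses on both sides. We factor $ba$ as
$$\varinjlim_jF(X_j)\to\varinjlim_jF'(X_j)\to\colim_{\mcI_T^{\op}}F'.$$
The second map is an equivalence, because $F'$ is constant by Step 2 and both index categories are weakly contractible. The middle term is the colimit of $F$ over the rational neighborhoods of $T$ in all the $X_i\times_SX_j$. Exchanging the two factors turns the first map into the colimit of the maps $\Lambda\to F'(X_j)$, which are equivalences by Step 2.
\end{proof}

\begin{cor}\label{cor:desc}
If $F$ is weakly invariant and has descent, then $\widetilde F$ satisfies \textup{(D1)} and \textup{(D2)} on all affinoids over $S$.
\end{cor}

\begin{proof}
A function on $T$, or a Galois cover of $T$, comes from a finite level of the canonical presentation. Both conditions are preserved by filtered colimits, so Proposition~\ref{prop:tube} applies.
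\end{proof}

\section{Overconvergent de Rham cohomology without dagger structures}\label{sec:dR}

In this section all spaces lie over $\Q_p$ and we take $\pi=p$. Unless stated otherwise, $S=\Spa(A,A^+)$ is affinoid.

\subsection{Solid modules and the de Rham complex}
We use the following facts from the theory of Clausen and Scholze. Tensor products are solid and derived.

\begin{enumerate}
\item[(S1)] The derived category $\QCoh(S)$ of solid $(A,A^+)$-modules is a full subcategory of that of $A$-modules in solid $\Q_p$-vector spaces. It is stable under limits and colimits, and contains the Banach $A$-modules. Its tensor products and pullbacks are obtained from those of $A$-modules by applying the left adjoint of the inclusion \cite[Sections 2 and 3]{andr}.
\item[(S2)] The functor $\QCoh(-)$ has analytic descent, which defines it on all adic spaces. Dualizable objects of $\QCoh(S)$ are perfect complexes of $A$-modules \cite[Theorem 4.1 and Corollary 5.51.1]{andr}.
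\item[(S3)] Exact sequences of $\Q_p$-Banach spaces are exact as solid spaces. Banach spaces are flat, and their solid tensor product is the completed one \cite[Section 3]{rr}.
\item[(S4)] On underlying solid groups, pullback along $\B^1_S\to S$ is $\mathrm{R}\underline{\Hom}_\Z(\Z(\!(t^{-1})\!)/\Z[t],-)$. Pullback to a closed Cartier divisor $\{\xi=0\}$, where $\xi$ is a non-zero-divisor generating a closed ideal, is the cone of $\xi$. See \cite[Lecture VIII]{cond} and \cite[Section 3 and Lemma 4.7]{andr}.
\end{enumerate}

\begin{lemma}\label{lem:solid}\
\begin{enumerate}
\item If $X\in\Smg/S$ and $S'\to S$ is a map of affinoids, then $\mcO(X)\otimes_A\mcO(S')\cong\mcO(X\times_SS')$.
\item Pullback of solid quasi-coherent sheaves to an open subspace, or to a closed Cartier divisor, of any adic space commutes with limits.
\end{enumerate}
\end{lemma}

\begin{proof}
A rational open immersion is a composite of immersions of the form $\{|f|\le1\}$ or $\{|f|\ge1\}$: first bound the denominator from below, then bound the fractions. These two subsets of $S$ are cut out in $\B^1_S$ by $\xi=t-f$ and $\xi=1-ft$. By Gauss's lemma at each rank one point of $S$, multiplication by $\xi$ does not decrease the spectral norm on $A\langle t\rangle$. As $A$ is uniform, both subsets are closed Cartier divisors in $\B^1_S$. The same holds over $S'$.

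By transitivity, it suffices to prove (1) when $X\to S$ is finite \'etale, a disc, or one of these two immersions. In the first case $\mcO(X)$ is finite projective. In the second, $\mcO(X)=\Q_p\langle t\rangle\otimes_{\Q_p}A$ by (S3), and likewise over $S'$. The third follows from the second by taking the cone of $\xi$.

By (S4), pullback to a rational subset commutes with limits. Limits are therefore computed locally, and (2) follows from (S4).
\end{proof}

For $X\in\Smg/S$, let $\Omega(X/S)$ be the complex of continuous relative differential forms. Continuous derivations extend uniquely along good \'etale maps. So, given a good \'etale map $X\to\B^d_S$, this complex is the exterior algebra on $dt_1,\dots,dt_d$ over $\mcO(X)$. It is a commutative differential graded algebra of Banach $A$-modules, and thus a commutative algebra in $\QCoh(S)$, functorial in $X$ and $S$.

\begin{lemma}\label{lem:omega}
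The presheaf $\Omega(-/S)$ has descent, commutes with base change in $S$, takes products to tensor products, and is weakly invariant.
\end{lemma}

\begin{proof}
The terms are finite free over $\mcO$. Descent thus follows from Tate acyclicity, Galois descent and (S3). Base change and the K\"unneth formula follow termwise from Lemma~\ref{lem:solid}(1), since the modules obtained are Banach and so need no further completion in (S1).

These two properties reduce weak invariance to the case $X=S=\Spa\Q_p$. There the bounded operator
$$\sum a_nt^n\,dt\ \mapsto\ \sum\frac{p^{n+1}}{n+1}\,a_nt^{n+1}$$
is a homotopy between the pullbacks along $t\mapsto pt$ and $t\mapsto0$.
\end{proof}

\subsection{The realization}
For $X=\Spa(B,B^+)$ in $\Smg/S$, Huber's compactification $\overline X$ is obtained by replacing $B^+$ with the integral closure of $A^++B^{\circ\circ}$. Its $(C,C^+)$-points over $S$ are all the continuous $A$-algebra maps $B\to C$. Hence $X\mapsto\overline X$ is a functor which preserves products, base change and Galois covers.

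\begin{dfn}
The \emph{overconvergent de Rham complex} of $X\in\Smg/S$ is
$$\RG(X/S)=\widetilde\Omega(\overline X/S).$$
\end{dfn}

\begin{rmk}\label{rmk:dagger}
This is the usual object. Suppose that $X$ has a dagger structure, that is, $X$ is a rational subset of some $X_0\in\Smg/S$ and the inclusion extends to $\overline X$. The rational neighborhoods $X_h$ of $\overline X$ in $X_0$ form a presentation by Example~\ref{ex:pres}. Proposition~\ref{prop:tube} then gives
$$\varinjlim\Omega(X_h/S)\cong\RG(X/S),$$
naturally in the dagger space.

In \cite[Section 3.1]{lbv}, the compactification is taken over the image of $X$ in $S$. This makes no difference if $X\to S$ is surjective. A functor on motives is determined by that case: additivity for $X\sqcup\B^d_S$ forces the compactification over $S$ in general.
\end{rmk}

\begin{thm}\label{thm:dR}
For every adic space $S$ over $\Q_p$ there is a colimit-preserving functor
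$$\dR_S\colon\RigDA(S)\to\QCoh(S)^{\op}$$
which sends $\Q_S(X)$ to $\RG(X/S)$ when $S$ is affinoid and $X\in\Smg/S$. It commutes with pullback to open subspaces and to closed Cartier divisors. On constructible motives, it is symmetric monoidal and commutes with all pullbacks.
\end{thm}

\begin{proof}
Let $S$ be affinoid at first. By Proposition~\ref{prop:tube} and Lemma~\ref{lem:omega}, we may compute $\RG(X/S)$ with any presentation of $\overline X$. Taking products and base changes of presentations shows that $\RG$ is symmetric monoidal and commutes with base change. We check the other hypotheses of (U).

\emph{Step 1: descent.} Condition (D2) follows from Corollary~\ref{cor:desc}, and the value on $\emptyset$ is zero. Let $f\in\mcO(X)$, and let $(X_i)$ be the part of the canonical presentation of $\overline X$ on which $f$ is defined. For $n\ge1$ consider the rational cover
$$X_i=\{|pf^n|\le1\}\cup\{|p|\le|f^n|\}.$$
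In a uniform pair $(C,C^+)$, an element $c$ is power-bounded if and only if $pc^n\in C^+$ for all $n$. So, as $(i,n)$ varies, these two subsets and their intersection are presentations of the compactifications of the subsets $\{|f|\le1\}$, $\{|f|\ge1\}$ and $\{|f|=1\}$ of $X$. The square in (D1) is thus a filtered colimit of Mayer-Vietoris squares for the sheaf $\Omega$.

\emph{Step 2: the disc and the torus.} By the K\"unneth formula and base change, it suffices to treat $\B^1$ and $\T^1$ over $\Q_p$. Their compactifications are presented by the discs $\{|t^n|\le|p|^{-1}\}$ and the annuli $\{|p|\le|t^n|\le|p|^{-1}\}$. Termwise integration of forms without residue is a bounded operator from level $n$ to level $n+1$. Hence each transition map is homotopic to the projection onto $\Q_p$ for discs, and onto $\Q_p\oplus\Q_p\frac{dt}{t}[-1]$ for annuli. So $\RG$ is $\B^1$-invariant, and the reduced cohomology of $\T^1_S$ is the invertible object $\mcO_S[-1]$.

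\emph{Step 3: extension and gluing.} By (U), we get symmetric monoidal functors $\RigDA(S)^\omega\to\QCoh(S)^{\op}$, natural in the affinoid $S$. Extend them to $\RigDA(S)$ by colimits. The extensions commute with those pullbacks which preserve limits in $\QCoh$. By Lemma~\ref{lem:solid}(2), these include open immersions and closed Cartier divisors. The functors therefore glue by (S2), and the stated properties are local.
\end{proof}

\subsection{Finiteness}
The next argument is that of \cite[Theorem 4.46]{lbv}.

\begin{thm}\label{thm:fin}
Let $S$ be an adic space over $\Q_p$ and let $M\in\RigDA(S)$ be dualizable. Then $\dR_S(M)$ is locally a finite sum of shifts of vector bundles.
\end{thm}

\begin{proof}
We may assume that $S$ is affinoid. Choose a presentation of $S$ over $\Spa\Q_p$. By Theorem~\ref{thm:quoted}(2), the motive $M$ descends to a finite level together with its duality data. The conclusion is stable under pullback, so we may assume that $S$ is a smooth affinoid over $\Q_p$. The complex $\dR_S(M)$ is dualizable, hence perfect by (S2). It suffices to show that its cohomology modules are projective, since the complex then splits. We check that they are free at each maximal ideal $x$ of the noetherian ring $A$.

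Let $K$ be the residue field of $x$, a finite extension of $\Q_p$. The rational neighborhoods $U$ of $x$ form a presentation of $\Spa K$, by Example~\ref{ex:pres}. By (L), for small $U$ there is a retraction $r\colon U\to\Spa K$. The motives $M|_U$ and $r^*M_x$ agree at $x$. By Theorem~\ref{thm:quoted}(2) they are isomorphic after shrinking $U$, and then
$$\dR_S(M)\otimes_A\mcO(U)\cong\dR_K(M_x)\otimes_K\mcO(U).$$
The right side has free cohomology. As $A\to\mcO(U)$ is flat and $x\in U$, the cohomology of $\dR_S(M)$ is free at $x$.
\end{proof}

\section{Toric towers and the tilting equivalence}\label{sec:D}

We now construct $\mcD$ and show that it becomes an equivalence over each untilt. Of Theorem~\ref{thm:quoted}, this section uses only part (1).

\subsection{Small translations}
Let $S$ be any affinoid. A presheaf of groups $K$ on $\Smg/S$ is \emph{contractible} if there is a map of presheaves of sets $\B^1_S\times K\to K$ which is the identity at $1$ and has constant value the unit at $0$. In that case $L\Q[E\times K]\cong L\Q[E]$ for every presheaf of sets $E$.

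\begin{lemma}\label{lem:contr}
Let $K$ be contractible.
\begin{enumerate}
\item Let $X'\to X$ be a Galois cover in $\Smg/S$. If $K$ acts on $X'$ and every deck transformation is given by an element of $K(S)$, then $\Q_S(X')\cong\Q_S(X)$.
\item If $K$ acts freely on a presheaf of sets $E$, then $L\Q[E]\cong L\Q[E/K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sections of the projection $K\times X'\to X'$ induce the same map of motives. So $K(S)$ acts trivially on $\Q_S(X')$ up to homotopy, and the projector of (D2) is the identity. This proves (1). For (2), the presheaf $\Q[E/K]$ is the colimit of the bar construction $\Q[E\times K^\bullet]$, which $L$ turns into a constant simplicial object.
\end{proof}

Let $\G$ be the additive group $\B^d_S$ or the multiplicative group $\T^d_S$. For a pseudo-uniformizer $\pi$, let $\G(\pi)$ be the subgroup of points congruent to the unit modulo $\pi$. It is a polydisc, hence contractible.

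\begin{lemma}\label{lem:lift}
If $e\colon X\to\G$ is good \'etale, then for $m\gg0$ the translation action of $\G(\pi^m)$ on $\G$ lifts to an action on $X$.
\end{lemma}

\begin{proof}
The spaces $\G(\pi^m)\times_SX$ form a presentation of $X$. The pullback of $e$ along $(g,x)\mapsto g\cdot e(x)$ has a section over $X$, namely the diagonal. By (L) it extends to a finite level. This gives a map $\G(\pi^m)\times_SX\to X$ which lifts the action and for which the unit acts trivially. Associativity is the equality of two sections of a good \'etale space over $\G(\pi^m)^2\times_SX$. They agree over $X$, so by (L) they agree for larger $m$.
\end{proof}

As a first application, we give a direct proof of a known fact \cite[Section 2.9]{agv}, by deforming Frobenius to an Artin-Schreier cover.

\begin{lemma}\label{lem:frob}
Let $P$ be affinoid perfectoid of characteristic $p$. The relative Frobenius of any object of $\Smg/P$ is invertible in $\RigDA^{\eff}(P)$.
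\end{lemma}

\begin{proof}
In \'etale coordinates, the map is the pullback $V'\to V$ of $t\mapsto t^p$ along a good \'etale map $V\to\B^d_P$. Let $\varpi$ be a pseudo-uniformizer and put $D=\B_P^1(\varpi^m)$. Let $\mcV\to D\times\B^d_P$ be the pullback of $V$ along
$$(s,t)\mapsto\phi_s(t)=(t_k^p-s^{p-1}t_k)_k.$$
For $m\gg0$, the identification $\mcV_0=V'$ extends by (L) to an isomorphism $\mcV\cong D\times V'$. So $V'\to V$ is $\B^1$-homotopic to $V'\cong\mcV_s\to V$ with $s=\varpi^m$. The map $\mcV_s\to V$ is a Galois cover with group $s\F_p^d\subset D^d(P)$. For $m\gg0$ the group $D^d$ acts on $V$ by Lemma~\ref{lem:lift}. It then acts on $\mcV_s$ by $g\cdot(v,t)=(\phi_s(g)\cdot v,g+t)$, and this extends the Galois action. We conclude by Lemma~\ref{lem:contr}(1).
\end{proof}

\subsection{Motives on the curve}
Let $P=\Spa(R,R^+)$ be affinoid perfectoid of characteristic $p$, with pseudo-uniformizer $\varpi$. Recall that $\mcY(P)$ is the locus $p[\varpi]\neq0$ in $\Spa W(R^+)$, and that $\mcX(P)=\mcY(P)/\varphi^\Z$. These spaces are sousperfectoid, the construction glues to arbitrary $P$, and an untilt over $\Q_p$ is a closed Cartier divisor in $\mcX(P)$ \cite[Section II.1]{fs}.

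A \emph{chart} is a pair $(P,S)$ with $P$ as above, together with a map from an affinoid $S$ to $\mcX(P)$ which lifts to $\mcY(P)$. For $V\in\Smg/P$, with completed perfection $V^{\Perf}$, put
$$\mcX_S(V)=\mcX(V^{\Perf})\times_{\mcX(P)}S.$$
We use the standard functoriality of the curve \cite[Section 8.7]{kl}, \cite[Section II.1]{fs}. The functor $\mcX_S$ sends $\B^d_P$ to $\widehat\B^d_S$, with coordinates $[t_k]$. It sends a rational subset $\{|f_k|\le|g|\}$ to $\{|[f_k]|\le|[g]|\}$, and it preserves finite \'etale maps and Galois covers. So it takes values in affinoids. It commutes with products and with change of chart. If $S$ is an untilt of $P$, then $\mcX_S(V)$ is the corresponding untilt of $V^{\Perf}$.

Choose a good \'etale map $V\to\T^d_P$. Then $\mcX_S(V)$ is good \'etale over $\widehat\T^d_S$, which is presented by the tori with coordinates $[t]^{1/p^h}$. By (L), it descends to some level $h_0$. Pulling back gives good \'etale maps $X_h\to\T^d_S$ for $h\ge h_0$, which form a presentation of $\mcX_S(V)$. We call $(X_h)$ a \emph{toric tower} for $V$.

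\begin{prop}\label{prop:tower}
Let $(X_h)$ be a toric tower and let $\pi$ be a pseudo-uniformizer on $S$. For $h\gg0$:
\begin{enumerate}
\item the translation action of $G=\T^d_S(\pi)$ lifts to $X_h$;
\item the map $\Q_S(X_h)\to\Q_S(X_{h-1})$ is invertible in $\RigDA^{\eff}(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lift}, some $\T^d_S(\pi^m)$ acts on $X_{h_0}$. Put $q=p^{h-h_0}$, so that $X_h$ is the pullback of $X_{h_0}$ along $t\mapsto t^q$. As $p$ and $\pi$ are topologically nilpotent, $(1+\pi w)^q$ tends to $1$ in $\mcO^+(S)\langle w\rangle$. So for $h\gg0$ the $q$-th power maps $G$ into $\T^d_S(\pi^m)$, and
$$g\cdot(x,t)=(g^q\cdot x,\,gt)$$
is the action required in (1).

We may check (2) after the finite \'etale base change which adjoins a primitive $p$-th root of unity $\zeta$. Take $\pi=\zeta-1$. Then $X_h\to X_{h-1}$ is Galois with group $\mu_p^d\subset G(S)$, and the formula above restricts to the Galois action. We conclude by Lemma~\ref{lem:contr}(1).
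\end{proof}

To make the stable value of the tower functorial, we describe the functor it corepresents.

\begin{dfn}
For a chart $(P,S)$, define $\Phi_S\colon\Psh(S)\to\Psh(P)$ by
$$(\Phi_SF)(V)=\widetilde F(\mcX_S(V)).$$
It preserves colimits and sends $\Q[X]$ to $\Q[X^\diamond]$, where $X^\diamond(V)=\Hom_S(\mcX_S(V),X)$.
\end{dfn}

\begin{thm}\label{thm:D}
The functor $\Phi_S$ preserves effective motives, and its restriction has a left adjoint
$$\mcD_S\colon\RigDA^{\eff}(P)\to\RigDA^{\eff}(S).$$
For any toric tower, $\mcD_S\Q_P(V)\cong\Q_S(X_h)$ for $h\gg0$. The functor $\mcD_S$ is symmetric monoidal, is natural in the chart, and preserves compact objects and the Tate object.
\end{thm}

\begin{proof}
\emph{Step 1: the adjunction.} Let $M\in\RigDA^{\eff}(S)$. Since $\mcX_S$ preserves the covers in (D1) and (D2), the presheaf $\Phi_SM$ has descent by Corollary~\ref{cor:desc}. By Proposition~\ref{prop:tube},
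$$(\Phi_SM)(V)=\varinjlim M(X_h).$$
The spaces $\B^1_{X_h}$, with transition maps $t\mapsto t^p$ on the disc, present $\mcX_S(\B^1_V)$. So $\Phi_SM$ is $\B^1$-invariant.

By Proposition~\ref{prop:tower}(2), the functor $M\mapsto(\Phi_SM)(V)$ is corepresented by $\Q_S(X_h)$ for $h\gg0$. The left adjoint is therefore defined on the generators $\Q_P(V)$, and hence everywhere. It sends these generators to compact objects.

\emph{Step 2: compatibilities.} The assignment $X\mapsto X^\diamond$ preserves products. A morphism of charts $(P',S')\to(P,S)$ gives maps $X^\diamond(V)\to(X_{S'})^\diamond(V_{P'})$, compatible with products and composition. Thus the functors $\Phi_S$ on motives are lax symmetric monoidal and laxly natural in the chart. By the criterion for relative left adjoints \cite[Proposition 7.3.2.11]{ha}, the $\mcD_S$ form a natural symmetric monoidal transformation as soon as the adjoint maps
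$$\mcD_S(1)\to1,\qquad\mcD_S(M\otimes N)\to\mcD_SM\otimes\mcD_SN,\qquad\mcD_{S'}(M|_{P'})\to(\mcD_SM)|_{S'}$$
are invertible. This can be tested on generators. There it holds because the constant tower $S$ is a toric tower for $P$, and because products and base changes of toric towers are toric towers.

Finally, $V=\T^1_P$ has the tower $X_h=\T^1_S$, compatibly with the unit sections. So the Tate object is preserved.
\end{proof}

The functors $\mcD_S$ therefore extend to $\RigDA$, with the same properties. Now let $P$ be any perfectoid space of characteristic $p$. Using Theorem~\ref{thm:quoted}(1), we glue over the charts $(P',S)$ with $P'\subset P$ and $S\subset\mcX(P')$ open. We obtain a colimit-preserving symmetric monoidal functor
$$\mcD\colon\RigDA^{(\eff)}(P)\to\RigDA^{(\eff)}(\mcX(P)).$$
It is natural in $P$, preserves constructible motives, and pulls back to $\mcD_S$ on every chart.

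\subsection{Tilting}

\begin{thm}\label{thm:tilt}
Let $P$ be a perfectoid space of characteristic $p$ and let $i\colon P^\sharp\to\mcX(P)$ be an untilt over $\Q_p$. Then
$$i^*\mcD\colon\RigDA^{(\eff)}(P)\to\RigDA^{(\eff)}(P^\sharp)$$
is an equivalence.
\end{thm}

\begin{proof}
By descent we may assume that $P$ is affinoid, and it suffices to treat effective motives. Put $S=P^\sharp$ and $\Phi=\Phi_S$, and write $W^\sharp=\mcX_S(W)$ for $W\in\Smg/P$. We show that the unit of the adjunction $(\mcD_S,\Phi)$ is invertible and that $\Phi$ is conservative.

Choose $\varpi$ such that $\pi=\varpi^\sharp$ divides $p$ in $\mcO^+(S)$. Let $\mcO^+_\infty(W)=\bigcup_n\mcO^+(W)^{1/p^n}$, whose completion is $\mcO^+(W^{\Perf})$. We use the basic facts on tilting \cite[Lectures 6 and 7]{sw}. It is an equivalence on perfectoid spaces over the two bases. The spaces $W$, $W^{\Perf}$ and $W^\sharp$ have the same rational subsets, finite \'etale covers and \'etale sites. Finally, $\sharp$ induces a ring isomorphism
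\begin{equation}\label{eq:cong}
\mcO^+_\infty(W)/\varpi\cong\mcO^+(W^\sharp)/\pi.
\end{equation}

\emph{Step 1: $\Phi\Q_S(X)\cong L\Q[X^\diamond]$.} Since $\Phi$ preserves motives, it suffices to show that it preserves the maps inverted by $L$. As it preserves colimits, we need only consider \v Cech nerves of \'etale covers and projections $\B^1_X\to X$.

The functor $(-)^\diamond$ preserves the fiber products in a \v Cech nerve. Given an \'etale cover of $X$, any map $W^\sharp\to X$ lifts to it \'etale locally on $W$. This settles the first case. For the second, the group $(\B^1_S)^\diamond\colon W\mapsto\mcO^+(W^\sharp)$ is contracted by $(s,z)\mapsto s^\sharp z$.

\emph{Step 2: the unit map.} Let $V\to\T^d_P$ be good \'etale, with coordinates $t$ and toric tower $(X_h)$. Fix $h$ so large that $G=\T^d_S(\pi)$ acts on $X_h$ and $\mcD_S\Q_P(V)=\Q_S(X_h)$. By Step 1, the unit on $\Q_P(V)$ is induced by the map of presheaves $V\to X_h^\diamond$ which corresponds to the projection $V^\sharp\to X_h$.

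We have $V^\sharp=X_h\times_{\T^d_S}\widehat\T^d_S$. So, by tilting, a map $W^{\Perf}\to V$ over $P$ is the same as a pair $(x,u)$, where
$$x\in X_h^\diamond(W),\qquad u\in(\mcO^+(W^{\Perf})^\times)^d,$$
and $x$ has coordinates $u^\sharp$. Here $u$ is the image of $t^{1/p^h}$. Put $\T_\infty(W)=(\mcO^+_\infty(W)^\times)^d$ and $\T^\diamond=(\T^d_S)^\diamond$. The pairs with $u\in\T_\infty(W)$ form the presheaf
$$V_\infty=X_h^\diamond\times_{\T^\diamond}\T_\infty,$$
and our map factors as $V\to V_\infty\to X_h^\diamond$.

As $V$ is \'etale over the torus and perfection does not change \'etale sites, a map $W^{\Perf}\to V$ is defined over $\mcO(W)^{1/p^n}$ if and only if its coordinates are. Such maps are the $W$-points of the Frobenius twist $V^{(p^n)}$. Hence $V_\infty=\varinjlim V^{(p^n)}$ along the relative Frobenius maps, and $\Q_P(V)\cong L\Q[V_\infty]$ by Lemma~\ref{lem:frob}.

\emph{Step 3: reduction modulo $\varpi$.} Consider the subgroups
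$$H=(1+\varpi\mcO^+_\infty)^d\subset\T_\infty,\qquad G^\diamond\subset\T^\diamond.$$
They are contractible, by $(s,1+\varpi z)\mapsto1+s\varpi z$ and $(s,1+\pi z)\mapsto1+s^\sharp\pi z$. Units lift modulo $\varpi$ and modulo $\pi$. So \eqref{eq:cong} shows that the homomorphism $\sharp$ induces an isomorphism of presheaves
$$\T_\infty/H\cong\T^\diamond/G^\diamond.$$
The group $G^\diamond$ acts on $X_h^\diamond$, and $H$ acts on $V_\infty$ by $k\cdot(x,u)=(k^\sharp x,ku)$. Both actions are free, as they are free on the tori. We claim that
$$V_\infty/H\cong X_h^\diamond/G^\diamond.$$
Indeed, the coordinates of any $x\in X_h^\diamond(W)$ can be written as $gu^\sharp$ with $g\in G^\diamond(W)$ and $u\in\T_\infty(W)$. Then $(g^{-1}x,u)$ lies in $V_\infty(W)$, which proves surjectivity. If $(x,u)$ and $(gx,u')$ both lie in $V_\infty(W)$, then $g=(u'/u)^\sharp$. Hence $u'/u$ lies in $H(W)$ and carries the first pair to the second, which proves injectivity.

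By Lemma~\ref{lem:contr}(2), $L\Q[V_\infty]\cong L\Q[X_h^\diamond]$. With Step 2, this shows that the unit is invertible on generators. Both functors preserve colimits, so it is invertible.

\emph{Step 4: $\Phi$ is conservative.} Suppose $\Phi M=0$, and let $X\to\T^d_S$ be good \'etale. Its pullback to $\widehat\T^d_S$ is $V^\sharp$ for some good \'etale map $V\to\T^d_P$. The pullbacks $X_h$ of $X$ along $t\mapsto t^{p^h}$ form a toric tower for $V$, so $\varinjlim M(X_h)=0$. After adjoining the $p^h$-th roots of unity to $X_h$, the map to $X$ is a composite of two Galois covers. By (D2), each map $H^*M(X)\to H^*M(X_h)$ is thus injective. Hence $M(X)=0$.
\end{proof}

\begin{rmk}\label{rmk:same}
Although the proofs do not need it, our $\mcD$ is the functor of \cite[Section 5.2]{lbv}. There, a compact motive $M$ is given its relative Frobenius structure and extended, uniquely, to a constructible $\varphi$-equivariant motive on the locus $\mcY_{[0,\infty)}(P)=\{[\varpi]\neq0\}$. This extension is then restricted to $\mcY(P)$ and descended to the curve.

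Our construction provides such an extension, because Proposition~\ref{prop:tower} also holds for affinoid opens $S$ of $\mcY_{[0,\infty)}(P)$. The proof of (1) is unchanged. For (2), take for $\pi$ a root of $[\varpi]$ with $\pi^{p-1}\mid p$. For $h$ as in (1), the transition map is invertible where $p\ne0$ by the same argument, and where $p=0$ by Lemma~\ref{lem:frob}. It is then invertible by localization \cite[Proposition 2.2.3]{agv}. The resulting motive is $\varphi$-equivariant by functoriality, and its fiber at $p=0$ is $M$ with its relative Frobenius, again by Lemma~\ref{lem:frob}. The tilting equivalence of \cite[Section 5.3]{lbv} is $i^*\mcD$, so it agrees with ours as well.
\end{rmk}

\section{The cohomology theory on the curve}\label{sec:fin}

It remains to compose the two constructions.

\begin{dfn}
For an admissible perfectoid space $P$ of characteristic $p$, we set
$$\dR_P^{\FF}=\dR_{\mcX(P)}\circ\,\mcD.$$
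For an untilt $i\colon P^\sharp\to\mcX(P)$, we set $M^\sharp=i^*\mcD M$.
\end{dfn}

\begin{proof}[Proof of the Theorem]
(1) Both factors preserve colimits. \'Etale descent and $\B^1$-invariance are thus inherited from the corresponding relations among the motives $\Q_P(V)$. The functor $\mcD$ is symmetric monoidal, is natural in $P$ and preserves constructible motives. So the K\"unneth formula and base change follow from Theorem~\ref{thm:dR}.

(2) The functor $M\mapsto M^\sharp$ is an equivalence by Theorem~\ref{thm:tilt}. As $i$ is a closed Cartier divisor, Theorem~\ref{thm:dR} gives, for every motive $M$,
$$i^*\dR_{\mcX(P)}(\mcD M)\cong\dR_{P^\sharp}(i^*\mcD M)=\dR_{P^\sharp}(M^\sharp).$$
The right side is overconvergent de Rham cohomology by Remark~\ref{rmk:dagger}.

(3) If $M$ is dualizable, then so is $\mcD M$, and Theorem~\ref{thm:fin} applies. The motives in the two stated cases are dualizable by Theorem~\ref{thm:quoted}(3).
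\end{proof}

\begin{rmk}
The construction is explicit, with no assumption of good reduction. For $V\in\Smg/P$, the restriction of $\dR_P^{\FF}(\Q_P(V))$ to a chart $S$ is $\RG(X_h/S)$, where $X_h$ is any sufficiently high level of a toric tower for $V$.
\end{rmk}

\end{document}
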